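\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\def\e{\varepsilon}

\begin{document}

\title{A short proof of the phase transition in a periodic tubular structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kiselev and Ryadovkin showed that, near critical values of the magnetic potential, the Laplacian on an $\e$-periodic tubular graph is approximated in the norm-resolvent sense by a fourth-order ordinary differential operator. We deduce this from one algebraic identity for the first band function. The proof uses neither boundary triples nor a splitting of the Brillouin zone. At distance $|\delta|$ from the critical value it gives the error $O(\e+|\delta|)$ in place of $O(\e^{1/2}+|\delta|)$. We also correct a constant and a scale factor in the original result.
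\end{abstract}

\maketitle

\section{Introduction}

The effective behaviour of a medium with a small period $\e$ is governed by the shape of a band function near a spectral edge. When this function has a non-degenerate minimum, the effective operator is of second order, and the resolvents can be compared in the operator norm; see \cite{Zh,BSu} for the bottom of the spectrum and \cite{Bi} for internal edges.

A magnetic field can make the minimum degenerate, as Shterenberg \cite{Sh} showed in the plane. Kiselev and Ryadovkin \cite{KR} realised this effect on a tubular metric graph in a constant field. Their main result, \cite[Theorem 9.1]{KR}, describes the passage from a second-order to a fourth-order effective operator as the potential reaches a critical value. Its proof, the only one known to us, starts from a boundary triple and the Kre\u\i n formula. The inverse of the $M$-matrix is then estimated in four regions of quasimomenta, two expansions are matched above the critical value, and the norm of the solution operator is expanded.

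None of these steps is needed here. We identify the first Bloch wave with a plane wave, so that only two scalar functions remain to be compared. By evaluating a $2\times2$ characteristic polynomial at a single point, we write the increment of the band function as
\[
\lambda(\tau)-\lambda(0)=m(\tau)\,(u^2+2\mu u),\qquad u=1-\cos\tau,\qquad \tfrac15\le m(\tau)\le1,
\]
where $\mu$ changes sign at the critical potential. This identity holds on the whole Brillouin zone and on both sides of the transition. It reduces the theorem to a one-line estimate.

The other ingredients are known. The reduction of an equilateral graph to a matrix goes back to von Below \cite{vB}; see \cite{Pa} for the magnetic case. Our matrix and its eigenvalues appear in \cite{KR} and, together with the critical potential, in the physics of flux ladders \cite{HP}. Comparing a band function with its Taylor polynomial is the basis of the spectral approach \cite{Zh,BSu,Bi}, and exact Bloch waves are used to identify the spaces in, e.g., \cite{Do}. Our contribution is the factorisation above and the shorter, sharper argument it permits. No result of \cite{KR} is used in the proof.

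Two points in \cite{KR} have to be corrected. First, the normalisation constant there must be $\kappa_0^2=2$: with the printed value $\kappa_0^2\approx1.26787$ the estimates fail for every unitary identification. Second, with the fibre-wise identification described there, the fourth derivative must carry a factor $\e^2$. We prove the estimate both with this factor and, for a modified identification, without it, as it is stated in \cite{KR}. Both points are explained in the closing remark.

Section \ref{sec:prelim} defines the operator, and Section \ref{sec:fibre} finds its first band. The factorisation is proved in Section \ref{sec:deg} and turned into two inequalities in Section \ref{sec:crit}. Section \ref{sec:hom} contains the main result, Theorem \ref{thm:main}, which in short is as follows.

\begin{theorem*}
Let $A=\arccos\frac{\sqrt5-1}{2}$ and $A'=A+\delta$, where $\delta\le0$ or $0<\delta=O(\e^2)$. Let $z'_\e$ be the bottom of the spectrum of the magnetic Laplacian $\Delta_\e(A'/\e)$ on the tubular graph $\mathcal G_1^\e$. With explicit constants $\kappa_2,\kappa_4>0$, put
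\[
\mathcal A_-=\kappa_2^2\delta\frac{d^2}{dx^2}+\kappa_4^2\frac{d^4}{dx^4}\quad(\delta\le0),\qquad
\mathcal A_+=\kappa_4^2\frac{d^4}{dx^4}\quad(\delta>0).
\]
There is a unitary operator $\Phi:L^2(\mathcal G_1^\e)\to L^2(\mathbb R)$ such that
\[
\big\|(\Delta_\e(A'/\e)-(z'_\e+z))^{-1}-\Phi^*(\mathcal A_\pm-z)^{-1}\Phi\big\|=O(\e+|\delta|)
\]
uniformly for $z$ in compact subsets of $\mathbb C\setminus\mathbb R$.
\end{theorem*}

\section{Preliminaries}\label{sec:prelim}

The graph $\mathcal G_1^\e$ has vertices $v_n^\pm$, $n\in\mathbb Z$. Its $n$th cell consists of two horizontal edges, from $v_n^\pm$ to $v_{n+1}^\pm$, and two vertical edges, both from $v_n^+$ to $v_n^-$. Each edge is a copy of $[0,\e]$. We put $A_e=\pm A'$ on the horizontal edges, respectively, and $A_e=0$ on the vertical ones.

The self-adjoint operator $\Delta_\e(A'/\e)$ acts as $-D^2$, where $D=d/dx+iA_e/\e$. Its domain consists of the continuous functions in $\bigoplus_eW_2^2(0,\e)$ that satisfy the Kirchhoff condition: at each vertex, the sum of $Df(0)$ over outgoing edges equals the sum of $Df(\e)$ over incoming ones. See \cite{BK} for the basic theory of such operators.

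The critical potentials are the solutions of $\cos A=\pm\sin^2A$. We fix
\[
A=\arccos\tfrac{\sqrt5-1}{2},\qquad\text{so that}\qquad \cos A=\sin^2A,\quad 1+\cos A=2\cos\tfrac\pi5 .
\]
The others, $\pm A+\pi\mathbb Z$, reduce to this one by unitary equivalence. Indeed, the reflection $v_n^+\leftrightarrow v_n^-$ changes the sign of $A'$. Multiplication by $e^{\mp i\pi(n+x/\e)}$ on the horizontal edges of the $n$th cell, and by $(-1)^n$ on its vertical edges, turns $A'$ into $A'+\pi$.

We fix $L>0$ and a compact set $K_\sigma\subset\mathbb C$ at distance at least $\sigma>0$ from $\mathbb R$. Throughout,
\begin{equation}\label{eq:range}
0<\e\le1,\qquad A'=A+\delta\in(0,\pi/2],\qquad \delta\le L\e^2,\qquad z\in K_\sigma .
\end{equation}
We write $\delta_\pm=\max\{\pm\delta,0\}$. The constants implied by $O(\cdot)$ and $\lesssim$ depend only on $L$ and $K_\sigma$. Since $1+|t|\lesssim|t-z|$ for real $t$, we have
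\begin{equation}\label{eq:res}
\big|(\e^{-2}t-z)^{-1}\big|\lesssim\frac{\e^2}{|t|+\e^2},\qquad t\in\mathbb R .
\end{equation}

\section{Fibre representation}\label{sec:fibre}

The fundamental graph $\widetilde{\mathcal G}_1$ has two vertices $v^\pm$, a loop at each of them, and two edges from $v^+$ to $v^-$, all of length one. Put $g_e=1$ on the loops and $g_e=0$ on the other two edges. Let $f_{e,n}$ be the restriction of $f$ to the copy of $e$ in the $n$th cell. By Parseval's identity, the rescaled Gelfand transform
\[
(Uf)_e(x,\tau)=\sqrt{\frac{\e}{2\pi}}\,\sum_{n\in\mathbb Z}f_{e,n}(\e x)\,e^{-i(n+g_ex)\tau}
\]
is unitary from $L^2(\mathcal G_1^\e)$ onto $L^2\big((-\pi,\pi);L^2(\widetilde{\mathcal G}_1)\big)$. It carries $\e D$ into $\widetilde D=d/dx+iB_e$, where $B_e=A_e+g_e\tau$. Up to constant factors, the vertex values and Kirchhoff sums of $Uf$ are the Fourier series formed from those of $f$. Hence
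\begin{equation}\label{eq:fibre}
U\Delta_\e(A'/\e)U^*=\e^{-2}\int_{(-\pi,\pi)}^{\oplus}\widetilde\Delta(\tau)\,d\tau ,
\end{equation}
where $\widetilde\Delta(\tau)=-\widetilde D^2$ with the continuity and Kirchhoff conditions. The graph $\widetilde{\mathcal G}_1$ is compact, so this non-negative self-adjoint operator has discrete spectrum. Put
\[
f_\pm(\tau)=\cos A'\cos\tau\pm\sqrt{1+\sin^2A'\sin^2\tau}.
\]

\begin{lemma}\label{lem:band}
The operator $\widetilde\Delta(\tau)$ has exactly one eigenvalue $\lambda(\tau)$ in $[0,\pi^2/4]$. It is simple and satisfies $2\cos\sqrt{\lambda(\tau)}=f_+(\tau)$. A normalised eigenfunction $\varphi(\tau)$ can be chosen continuous in $\tau$.
\end{lemma}

\begin{proof}
Let $0\le k\le\pi/2$, with quotients at $k=0$ understood as limits. A solution of $-\widetilde D^2w=k^2w$ on an edge is determined by its end values:
\begin{equation}\label{eq:edge}
w(x)=e^{-iB_ex}\,\frac{w(0)\sin k(1-x)+e^{iB_e}w(1)\sin kx}{\sin k}.
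\end{equation}
Thus
\[
\widetilde Dw(0)=\frac{k}{\sin k}\big(e^{iB_e}w(1)-w(0)\cos k\big),\qquad
-\widetilde Dw(1)=\frac{k}{\sin k}\big(e^{-iB_e}w(0)-w(1)\cos k\big).
\]
Adding the four terms at each vertex, we see that the Kirchhoff conditions for the vector $\nu=(w(v^+),w(v^-))^\top$ read
\[
T\nu=(2\cos k)\,\nu,\qquad T=\begin{pmatrix}\cos(\tau+A')&1\\1&\cos(\tau-A')\end{pmatrix}.
\]
The eigenvalues of $T$ are $f_\pm(\tau)$, and $f_-<0<f_+\le\|T\|\le2$. So exactly one of them lies in the range $[0,2]$ of $2\cos k$. Its eigenvector $\nu(\tau)=(1,f_+(\tau)-\cos(\tau+A'))^\top$ is continuous in $\tau$, and \eqref{eq:edge} gives the eigenfunction.
\end{proof}

\section{Degeneracy of the band edge}\label{sec:deg}

Put
\[
u=1-\cos\tau,\qquad \mu=\cos A'-\sin^2A',\qquad \rho(\lambda)=\frac{\sqrt\lambda}{\sin\sqrt\lambda}.
\]
On $[0,\pi^2/4]$ the function $\rho$ is smooth and takes values in $[1,\pi/2]$.

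\begin{lemma}\label{lem:factor}
For all $\tau\in[-\pi,\pi]$,
\begin{equation}\label{eq:factor}
\lambda(\tau)-\lambda(0)=m(\tau)\,(u^2+2\mu u),
\end{equation}
where $1/5\le m(\tau)\le1$ and $m(\tau)=\frac12\rho(\lambda(0))+O(\tau^2)$.
\end{lemma}

\begin{proof}
Evaluate the characteristic polynomial of $T$ at $f_+(0)=1+\cos A'$. Since $\sin^2\tau=2u-u^2$, we get
\[
\big(f_+(0)-f_+(\tau)\big)\big(f_+(0)-f_-(\tau)\big)=(1+u\cos A')^2-1-(2u-u^2)\sin^2A'=u^2+2\mu u .
\]
The second factor on the left is $1+u\cos A'+\sqrt{1+\sin^2A'\sin^2\tau}$. It lies in $[2,5]$ and equals $2+O(\tau^2)$.

The derivative of $2\cos\sqrt\lambda$ is $-1/\rho(\lambda)$. By the mean value theorem,
\[
\lambda(\tau)-\lambda(0)=\rho(\lambda_*)\big(f_+(0)-f_+(\tau)\big)
\]
for some $\lambda_*$ between $\lambda(0)$ and $\lambda(\tau)$. This is \eqref{eq:factor} with $m=\rho(\lambda_*)/(f_+(0)-f_-(\tau))\in[1/5,1]$. Finally, \eqref{eq:factor} gives $\lambda_*=\lambda(0)+O(\tau^2)$, and the expansion of $m$ follows.
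\end{proof}

\section{Estimates near the critical potential}\label{sec:crit}

Let $k_0'=\min_\tau\sqrt{\lambda(\tau)}$. By \eqref{eq:fibre}, the bottom of the spectrum of $\Delta_\e(A'/\e)$ is $z'_\e=(k_0'/\e)^2$. As a function of $A'\in(0,\pi/2]$, the quantity $\mu$ decreases and vanishes at $A$, and
\[
\mu=-(\sin A+\sin2A)\,\delta+O(\delta^2).
\]
The polynomial $u^2+2\mu u$ is at least $-\mu^2$, and it is non-negative when $\delta\le0$. So \eqref{eq:factor} gives
\begin{equation}\label{eq:min}
0\le\lambda(0)-(k_0')^2\lesssim\delta_+^2 .
\end{equation}
Together with $2\cos\sqrt{\lambda(0)}=1+\cos A'$, this shows that $k_0'\le\pi/3$ and $k_0'=\pi/5+O(\delta)$. Put
\begin{equation}\label{eq:kappa}
\kappa_2^2=\frac{k_0'(\sin A+\sin2A)}{2\sin k_0'},\qquad \kappa_4^2=\frac{k_0'}{8\sin k_0'} .
\end{equation}
Both numbers lie between positive absolute constants. The two non-negative functions to be compared are
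\[
q(\tau)=\lambda(\tau)-(k_0')^2,\qquad p(\tau)=\kappa_2^2\delta_-\tau^2+\kappa_4^2\tau^4 .
\]

\begin{lemma}\label{lem:compare}
For all $\tau\in[-\pi,\pi]$,
\[
\e\tau^2\lesssim q(\tau)+\e^2,\qquad |q(\tau)-p(\tau)|\lesssim(\tau^2+|\delta|)\,(p(\tau)+\e^2).
\]
\end{lemma}

\begin{proof}
We have $2\tau^2/\pi^2\le u\le2$ and $-\mu\lesssim\delta_+\lesssim\e^2$. So \eqref{eq:factor} gives $\tau^4\lesssim q+\e^2$, and the first bound follows from $2\e\tau^2\le\tau^4+\e^2$.

Let $\theta=\tau^2+|\delta|$. Up to factors $1+O(\theta)$, the quantities $m$, $u$ and $\mu$ equal $4\kappa_4^2$, $\tau^2/2$ and $-(\sin A+\sin2A)\delta$, respectively. Hence, by \eqref{eq:factor} and \eqref{eq:min},
\[
q=\kappa_4^2\tau^4(1+O(\theta))-\kappa_2^2\delta\tau^2(1+O(\theta))+O(\delta_+^2)
=p+O(\theta p)+O(\delta_+\tau^2+\delta_+^2).
\]
The last term is $O(\theta\delta_+)=O(\theta\e^2)$.
\end{proof}

\section{Homogenisation}\label{sec:hom}

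Let $\mathcal H\subset L^2(\mathcal G_1^\e)$ be the subspace of the first band. It consists of those $f$ for which $(Uf)(\cdot,\tau)=c(\tau)\varphi(\tau)$ with some $c\in L^2(-\pi,\pi)$. Let $\mathcal H'\subset L^2(\mathbb R)$ consist of the functions whose Fourier transform vanishes for $|\xi|>\pi/\e$. The formula
\[
\widehat{\Phi_0f}(\xi)=\e^{1/2}c(\e\xi),\qquad|\xi|<\pi/\e,
\]
defines a unitary map of $\mathcal H$ onto $\mathcal H'$. Both orthogonal complements are separable and infinite-dimensional. We extend $\Phi_0$ by any unitary map between them.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:range}, and let $\kappa_2,\kappa_4$ be given by \eqref{eq:kappa}, where $k_0'=\e\sqrt{z'_\e}=\pi/5+O(\delta)$. Consider the self-adjoint operators in $L^2(\mathbb R)$
\[
\mathcal A_-^\e=\kappa_2^2\delta\frac{d^2}{dx^2}+\e^2\kappa_4^2\frac{d^4}{dx^4},\qquad
\mathcal A_+^\e=\e^2\kappa_4^2\frac{d^4}{dx^4},
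\]
and let $\mathcal A_\pm$ be the same operators without the factor $\e^2$. Take the sign $-$ if $\delta\le0$ and the sign $+$ if $\delta>0$. Then, uniformly in $z\in K_\sigma$,
\begin{equation}\label{eq:main1}
\big\|(\Delta_\e(A'/\e)-(z'_\e+z))^{-1}-\Phi_0^*(\mathcal A_\pm^\e-z)^{-1}\Phi_0\big\|=O(\e+|\delta|).
\end{equation}
Moreover, there is a unitary operator $\Phi:L^2(\mathcal G_1^\e)\to L^2(\mathbb R)$, independent of $z$, such that
\begin{equation}\label{eq:main2}
\big\|(\Delta_\e(A'/\e)-(z'_\e+z))^{-1}-\Phi^*(\mathcal A_\pm-z)^{-1}\Phi\big\|=O(\e+|\delta|).
\end{equation}
\end{theorem}

\begin{proof}
The symbols of $\mathcal A_\pm$ and $\mathcal A_\pm^\e$ are $p(\xi)$ and $\e^{-2}p(\e\xi)$. The subspace $\mathcal H$ reduces both $\Delta_\e(A'/\e)-z'_\e$ and $\Phi_0^*\mathcal A_\pm^\e\Phi_0$.

On $\mathcal H^\perp$ the first operator is at least $\e^{-2}(\pi^2/4-\pi^2/9)$, by Lemma \ref{lem:band}, and the second is at least $\e^{-2}p(\pi)$. By \eqref{eq:res}, both resolvents are $O(\e^2)$ there.

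On $\mathcal H$ the two operators multiply $c(\tau)$ by $\e^{-2}q(\tau)$ and $\e^{-2}p(\tau)$. By \eqref{eq:res} and Lemma \ref{lem:compare},
\begin{equation}\label{eq:line}
\left|\frac1{\e^{-2}q-z}-\frac1{\e^{-2}p-z}\right|
\lesssim\frac{\e^2|q-p|}{(q+\e^2)(p+\e^2)}
\lesssim\frac{\e^2(\tau^2+|\delta|)}{q+\e^2}\lesssim\e+|\delta| .
\end{equation}
This proves \eqref{eq:main1}.

The polynomial $p$ is even, $p(0)=0$, and $p'>0$ on $(0,\infty)$. So the equation $p(\eta(\xi))=\e^{-2}p(\e\xi)$ defines an odd increasing bijection $\eta$ of $\mathbb R$, smooth away from zero. (For $\delta\ge0$ it is simply $\eta(\xi)=\e^{1/2}\xi$.) The change of variable $\widehat{Wy}=\sqrt{\eta'}\,(\widehat y\circ\eta)$ is unitary in $L^2(\mathbb R)$, and $W\mathcal A_\pm W^*=\mathcal A_\pm^\e$. Thus \eqref{eq:main2} holds with $\Phi=W^*\Phi_0$.
\end{proof}

The estimate \eqref{eq:main2} contains both assertions of \cite[Theorem 9.1]{KR}, with $\kappa_0^2=2$. Indeed, the effective operators there are $2\kappa_0^{-2}\mathcal A_\pm$ in our notation, and their resolvents are taken at $2\kappa_0^{-2}z$. For $\delta\le0$ we have $|\delta|<1$, so our bound is at most the bound $O(\min\{\e^{1/2},\e/|\delta|\})+O(|\delta|)$ stated there. For $0<\delta=O(\e^2)$ it is $O(\e)$ in place of $O(\e^{1/2})$.

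\begin{remark}
1. \emph{The constant $\kappa_0$.} Zero belongs to the spectra of $\Delta_\e(A'/\e)-z'_\e$ and of $\mathcal A_\pm$. At $z=i$, the two resolvents compared in \cite{KR} therefore have norms $1$ and $\kappa_0^2/2$. Their difference has norm at least $|1-\kappa_0^2/2|$ for every unitary $\Phi$, so only $\kappa_0^2=2$ is possible.

The printed value comes from a sign in an eigenvector. In \cite{KR}, $\kappa_0^2$ is the squared norm of the solution \eqref{eq:edge} with $A'=A$, $\tau=0$, $k=\pi/5$ and a unit vector of vertex values. The eigenvector $(1,1)/\sqrt2$ belonging to $f_+$ gives $2$. The vector $(1,-1)/\sqrt2$ used there gives $2-2(\sin k-k\cos k)/(k\sin^2k)\approx1.26787$.

\smallskip
2. \emph{The identification.} Like $\Phi_0$, the operator described after \cite[Theorem 9.1]{KR} sends the quasimomentum $\tau$ to the frequency $\xi=\tau/\e$. It thus turns $\tau^4/\e^2$ into $\e^2\xi^4$, which accounts for the factor $\e^2$ in \eqref{eq:main1}.

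Once the eigenvector is corrected, that operator is $\Phi_0$ with $\varphi(\tau)$ replaced by $\psi(\tau)$, the normalised solution \eqref{eq:edge} with $k=k_0'$ and vertex values proportional to $\nu(\tau)$. The estimate \eqref{eq:main1} holds for it as well. Indeed, \eqref{eq:edge} is smooth in $k^2$, so $\|\psi-\varphi\|\lesssim q$. By \eqref{eq:res}, the replacement changes $(\e^{-2}q-z)^{-1}\langle\cdot,\varphi\rangle\varphi$ by $O(\e^2q/(q+\e^2))=O(\e^2)$.

\smallskip
3. \emph{Arbitrary unitary operators.} If one asks only for the existence of $\Phi$, then Lemma \ref{lem:band} alone gives \eqref{eq:main2} for small $\delta$, with error $O(\e^2)$. As $f_+(0)-f_+(\pi)=2\cos A'$, the non-negative unbounded operators $\Delta_\e(A'/\e)-z'_\e$ and $\mathcal A_\pm$ both have spectrum containing $[0,R]$, with $R$ of order $\e^{-2}$. Cut $[0,\infty)$ into $[R,\infty)$ and non-degenerate intervals of length at most $\e^2$. All the corresponding spectral subspaces are infinite-dimensional, and any $\Phi$ that matches them will do.

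This is the classical Weyl--von Neumann argument; cf.\ \cite{PZ}. It cannot detect the order of the effective operator, which is why we have proved the more informative estimate \eqref{eq:main1}.

\smallskip
4. \emph{The whole subcritical range.} For $0<A'\le A$, replace $\kappa_2^2\delta_-$ by $4\kappa_4^2\mu$ in $p$ and in the effective operator. Lemma \ref{lem:factor} then gives $|q-p|\lesssim\tau^2p$ and $(\e+\mu)\tau^2\lesssim q+\e^2$. So \eqref{eq:line} yields the error $O(\e^2/(\e+\mu))$. This is a single estimate covering the classical and the critical regimes, of the kind suggested in the last remark of \cite{KR}.

\smallskip
5. \emph{Internal edges.} The computation in Lemma \ref{lem:band} is valid for all $k\notin\pi\mathbb Z$. We have $f_-(\tau)=-f_+(\tau+\pi)$, and for small $\delta$ the values of $f_+$ stay in a compact subset of $(0,2)$. Hence, for each $j\ge0$, every fibre has exactly one eigenvalue $k^2$ with $\pi j/2<k<\pi(j+1)/2$. It is given by $2|\cos k|=f_+(\tau)$, after a shift of $\tau$ by $\pi$ if $\cos k<0$. The same proof therefore applies at the edge of this band where $|\cos k|$ is largest. One replaces $\sin k$ by $|\sin k|$ and, for odd $j$, reverses the sign of the effective operator.
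\end{remark}

\begin{thebibliography}{99}

\bibitem{vB} J. von Below, \emph{A characteristic equation associated to an eigenvalue problem on $c^2$-networks}, Linear Algebra Appl. \textbf{71} (1985), 309--325.

\bibitem{BK} G. Berkolaiko and P. Kuchment, \emph{Introduction to Quantum Graphs}, Math. Surveys Monogr. \textbf{186}, Amer. Math. Soc., 2013.

\bibitem{Bi} M. Sh. Birman, \emph{On homogenization procedure for periodic operators near the edge of an internal gap}, St. Petersburg Math. J. \textbf{15} (2004), 507--513.

\bibitem{BSu} M. Sh. Birman and T. A. Suslina, \emph{Second order periodic differential operators. Threshold properties and homogenization}, St. Petersburg Math. J. \textbf{15} (2004), 639--714.

\bibitem{Do} M. Dorodnyi, \emph{High-frequency homogenization of nonstationary periodic equations}, arXiv:2202.03919.

\bibitem{HP} D. H\"ugel and B. Paredes, \emph{Chiral ladders and the edges of Chern insulators}, arXiv:1306.1190.

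\bibitem{KR} A. V. Kiselev and K. Ryadovkin, \emph{Phase transition in a periodic tubular structure}, arXiv:2303.00872. All references and corrections are to the arXiv text.

\bibitem{Pa} K. Pankrashkin, \emph{Spectra of Schr\"odinger operators on equilateral quantum graphs}, Lett. Math. Phys. \textbf{77} (2006), 139--154.

\bibitem{PZ} O. Post and S. Zimmer, \emph{Distances between operators acting on different Hilbert spaces}, arXiv:2412.13165.

\bibitem{Sh} R. G. Shterenberg, \emph{An example of a periodic magnetic Schr\"odinger operator with degenerate lower edge of the spectrum}, St. Petersburg Math. J. \textbf{16} (2005), 417--422.

\bibitem{Zh} V. V. Zhikov, \emph{Spectral approach to asymptotic diffusion problems}, Differential Equations \textbf{25} (1989), 33--39.

\end{thebibliography}

\end{document}
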